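# Planar graphs have game coloring number at most 13

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every planar graph has game coloring number, and hence game chromatic number, at most 13. The best previous bound for either parameter was 17 (Zhu, 2008), and there are planar graphs with game coloring number at least 11. For triangle-free planar graphs we improve the bound from 13 to 9.

## 1. Introduction

All graphs are finite and simple.

In the *coloring game*, Alice and Bob alternately color vertices of a graph G properly from a fixed palette, Alice first. Alice wins if all vertices get colored. The least palette size for which she can win is the *game chromatic number* χ_g(G).

In the *marking game*, they alternately mark unmarked vertices, Alice first. The *game coloring number* col_g(G) is the least k for which Alice can ensure that every vertex has at most k−1 neighbors marked before it. Coloring greedily along a marking strategy gives χ_g(G) ≤ col_g(G).

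The question of how many colors Alice needs on planar maps is due to Brams and was published by Gardner in 1981; see [1]. Kierstead and Trotter [7] proved χ_g ≤ 33 for planar graphs, and Dinski and Zhu [2] proved χ_g ≤ 30. The later bounds hold for col_g: 19 by Zhu [10], 18 by Kierstead [6], and 17 by Zhu [11]. Wu and Zhu [9] constructed planar graphs with col_g ≥ 11. For triangle-free planar graphs, Sekiguchi [8] proved col_g ≤ 13. To my knowledge, these last three bounds are the best known.

**Theorem 1.** Every planar graph G satisfies χ_g(G) ≤ col_g(G) ≤ 13.

**Theorem 2.** Every triangle-free planar graph G satisfies χ_g(G) ≤ col_g(G) ≤ 9.

Thus the largest game coloring number of a planar graph is 11, 12 or 13. We do not determine which.

**Method and credit.** Dvořák, Kabela and Kaiser [3] proved that planar graphs have two-coloring number at most 8. They strengthen their statement in two ways. A few boundary vertices have priority and are unaffected by the interior, which allows cutting along short cycles. Eliminated vertices are retained in the Euler count as witnesses of distance-two relations. The boundary conditions in Lemma 6 below draw loosely on the first device, and the count in Lemma 5 resembles the second.

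Instead of a vertex ordering, we use an orientation that may contain directed cycles and that changes during play. Alice uses a version of the activation strategy [4, 6]. Reversing arcs during play is an idea from Zhu's refined strategy [11]. The proofs are self-contained.

## 2. A strategy without an ordering

Let D be an oriented graph on V(G), so D has no loops and at most one arc on each pair. Its arcs need not be edges of G. Each arc is *light* (weight 1) or *heavy* (weight 2). We write u→v for an arc of either kind and u⇒v for a heavy arc.

A triple of vertices is *covered* if each of its three pairs is joined by an arc and it can be labelled {u,z,b} so that u⇒b and z→b.

A *scheme* on G consists of such a D and a *target* Q(y) ⊆ V(G) for every vertex y, subject to two conditions:

- each target has size at most one, or is a pair joined by an arc, or is a covered triple;
- no triple is the target of two different vertices.

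We allow y∈Q(y). For a vertex u, define:

- r(u), the number of neighbors y of u in G with u∉Q(y);
- w(u), the total weight of the arcs leaving u;
- the *discount* δ(u). If Q(u)=∅, then δ(u)=2. If Q(u)≠∅, then δ(u)=1 when u∈Q(u) or when u⇒q for all q∈Q(u), and δ(u)=0 otherwise.

The *load* of u is λ(u)=r(u)+w(u)−δ(u).

**Lemma 3.** For every scheme on G, col_g(G) ≤ 4+max_u λ(u).

*Proof.* Fix a labelling as above for each triple that is a target. Alice maintains a current orientation, initially D, and a set of *active* vertices, initially empty. Labellings and loads always refer to the initial orientation.

*Contests.* The participants in the *contest of y* are the currently unmarked vertices of Q(y). A sole participant wins. With two participants, the *deciding arc* is the arc joining them. With three participants, labelled {u,z,b}, the deciding arc is the arc joining z and b, and u is the *bystander*. The current head of the deciding arc wins and all other participants lose. The deciding arc is then reversed if it is light.

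*Visits.* Alice *visits* an unmarked vertex v as follows.

1. If v is active, she marks it and ends her turn.
2. Otherwise she activates v. If Q(v) has no unmarked vertex, she marks v and ends her turn.
3. Otherwise she holds the contest of v and visits the winner.

*The strategy.* If Bob has just marked an inactive vertex y, Alice activates y. If in addition Q(y) has an unmarked vertex, she holds the contest of y and visits the winner. In all other cases she visits an arbitrary unmarked vertex.

A vertex is marked no later than its second visit. So every turn terminates, and every vertex wins at most two contests. The contest of each vertex is held at most once. After each of Alice's turns, all marked vertices are active.

*The count.* Let u be unmarked at the end of one of Alice's turns. We show that u has at most λ(u)+2 marked neighbors. Suppose that u initially has ℓ light and h heavy outgoing arcs, and that it has won ω∈{0,1} contests.

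When u loses as the tail of a light deciding arc, its current light out-degree drops by one. This out-degree rises only when u wins, and then by at most one. So there are at most ℓ+ω such losses.

To each other loss of u we assign a contest won by a heavy out-neighbor of u.

- If the winner is a heavy out-neighbor of u, assign the lost contest itself. Call this assignment *direct*.
- Otherwise u was the bystander of a triple {u,z,b}, the winner was z, and z is not a heavy out-neighbor of u. The initial arc z→b must have been reversed earlier, in a contest decided on this arc and won by b. Assign such a contest, and call the assignment *indirect*.

This map is injective. Direct assignments are clearly distinct. An indirectly assigned contest determines b and z, hence the triple {u,z,b}, and hence the lost contest, since the triple is the target of only one vertex. If an indirectly assigned contest were also directly assigned, then u would have taken part in it. Its target would then be {u,z,b} too, which is impossible for the same reason.

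So there are at most 2h other losses. In total, u has taken part in at most ℓ+2h+2ω = w(u)+2ω contests. It took part in the contest of every marked neighbor y with u∈Q(y). Hence u has at most

r(u)+w(u)+2ω

marked neighbors. This is at most λ(u)+2 if ω=0 or δ(u)=0.

Suppose that ω=1 and δ(u)>0. As u was visited but not marked, its own contest was held. Thus Q(u)≠∅ and δ(u)=1. We can improve the count by one in both remaining cases.

- If u∈Q(u), then one of the counted contests is that of u, which is not a neighbor of u.
- If u⇒q for all q∈Q(u), then the contest of u was won by a heavy out-neighbor of u. It was not assigned directly, because u did not take part. It was not assigned indirectly, because all its participants are heavy out-neighbors of u. So 2h can be replaced by 2h−1.

This proves the bound λ(u)+2. Bob marks only one vertex between Alice's turns, so at most λ(u)+3 neighbors of u are marked before u. ∎

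## 3. Distributing loads

We need a variant of Hakimi's orientation theorem [5]. Let V be a finite set with integer-valued functions c₀ and κ. For a function on V, its value on a subset means the sum over that subset.

Suppose we have finitely many *charges* and *credits*, each with a nonempty *allowed set* in V. A *placement* puts each of them at an element of its allowed set. It defines

c(v) = c₀(v) + #(charges at v) − #(credits at v).

For X⊆V, the minimum of c(X) over all placements is

F(X) = c₀(X) + #(charges whose allowed set lies in X) − #(credits whose allowed set meets X).

**Lemma 4.** If F(X) ≤ κ(X) for all X⊆V, then some placement has c(v) ≤ κ(v) for all v.

*Proof.* Take a placement minimizing Σ_v max(c(v)−κ(v),0), and suppose that c(u)>κ(u). Draw an arrow from v to v′ if a charge can be moved from v to v′ or a credit can be moved from v′ to v. Let X be the set reachable from u.

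No charge can leave X and no credit can enter it, so c(X)=F(X)≤κ(X). Hence some v∈X has c(v)<κ(v). The moves along a directed path from u to v involve distinct items. Performing them lowers c(u) by one, raises c(v) by one, and changes no other value. This contradicts minimality. ∎

In particular, a graph in which every vertex set X spans at most d|X| edges has an orientation with out-degrees at most d. To see this, treat each edge as a charge placed at its tail.

*Proof of Theorem 2.* Every set X spans e(X)≤2|X| edges, so G has an orientation with out-degrees at most 2. Let Q(y) be the set of out-neighbors of y. Then r(u)≤2 for all u.

Let H be the simple graph whose edges are the targets of size two, and fix X⊆V(G). Consider the edges of H[X] that are targets of vertices outside X. They are not edges of G, since G is triangle-free. Together with G[X] they form a planar graph, since each can be drawn through its own vertex outside X. So there are at most 3|X|−e(X) of them.

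Every other edge of H[X] is the target of a vertex with two outgoing edges in G[X]. There are at most e(X)/2 of these. Thus H[X] has at most 3|X| edges.

Let D be an orientation of H with out-degrees at most 3 and all arcs light. All loads are at most 5, and Lemma 3 applies. ∎

## 4. Lenses

A *lens* is a plane graph L with the following properties.

- The outer face is bounded by an induced 4-cycle a x b x′. We call a and b the *poles*.
- All inner faces are triangles, and every triangle bounds a face.
- The only common neighbors of the poles are x and x′.
- No two vertices have four common neighbors.

Vertices and edges not on the outer cycle are *inner*. The four inner faces containing an outer edge are the *corners*. The third vertex of a corner is inner, and we call it the *tip*. The *corners at x* are those on xa and xb.

**Lemma 5.** Let L be a lens, and let X⊆V(L) satisfy a,b∈X and |X|≥4. Put k=|X∩{x,x′}|. Let L[X] have e edges and t triangles, and put d(y)=|N(y)∩X| for y∉X. Then

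Φ(X) := 3e + t + Σ_{y∉X} max(d(y)−1, 0) ≤ 11|X| − 23 − 2k.

*Proof.* Draw an edge ab in the outer face, and delete the edges with both ends outside X. Replace each y∉X by a path through its neighbors in X, taken in their order around y. This preserves planarity. Remove parallel copies of edges, and extend the result to a triangulation Γ on X. It has 3|X|−6 edges and 2|X|−4 faces, and distinct faces have distinct vertex sets.

Call the edges of L[X] *real*. Call the remaining 3|X|−7−e edges of Γ−ab *virtual*. For an edge of Γ, let μ and ν be the numbers of common L-neighbors of its ends outside X and inside X, respectively. By construction, the sum over y in Φ(X) is at most the sum of μ over the edges of Γ.

A real edge has μ+ν≤2, and each of the 2k real outer edges has μ+ν≤1. Also Σ_real ν=3t. Hence Σ_real μ ≤ 2e−2k−3t. Further, μ(ab)=2−k, and every virtual edge has μ≤3−ν. Adding these bounds gives

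Φ(X) ≤ 9|X| − 19 − 3k + (2e − 2t − Σ_virtual ν).  (1)

Let φ_j count the faces of Γ with exactly j real sides. Then 2e=φ₁+2φ₂+3φ₃ and t≥φ₃. Each face with exactly two real sides supplies a common neighbor in X for the ends of its third side. Since ν(ab)=k, we obtain Σ_virtual ν ≥ φ₂−k.

The bracket in (1) is therefore at most φ₁+φ₂+φ₃+k ≤ 2|X|−4+k. This proves the lemma. ∎

Declare some corners of a lens *exempt*. A *filling* consists of:

- an orientation of the inner edges, with all arcs light;
- a target Q(y) for each inner vertex y, either empty or an edge of L, such that no two distinct inner vertices lie in each other's targets;
- a *payer* for each non-exempt inner face, chosen among its three vertices.

The *cost* c(u) of a vertex u is the sum of the following three numbers, minus δ(u) if u is inner:

- the number of inner edges uy such that y is outer or u∉Q(y);
- the number of inner edges directed out of u;
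- the number of faces for which u pays.

**Lemma 6.** In each of the following two settings, every lens has a filling with c(a)=c(b)=0, with c(y)≤9 for all inner vertices y, and with the stated costs at x and x′.

(a) The two corners at x are exempt; c(x)≤3 and c(x′)=0.

(b) All four corners are exempt; c(x)≤1 and c(x′)≤1.

*Proof.* Let κ be the required upper bound on c. Write N[y]=N(y)∪{y}. An inner vertex y is adjacent to at most one pole.

- If y is adjacent to a pole, let f(y) be that pole and let A(y)=N[y]∩N(f(y)).
- Otherwise, let f(y)=y and A(y)=N[y].

In both cases y∈A(y). We will choose g(y)∈A(y). We then put Q(y)=∅ if f(y)=g(y)=y, and Q(y)={f(y),g(y)} otherwise. In the latter case Q(y) is an edge of L.

Let d°(u) be the number of inner edges at u. Use the setting of Lemma 4 with c₀(u)=d°(u)−|f⁻¹(u)| and the following items:

- a charge for each inner edge, allowed at its ends, whose position is the tail;
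- a charge for each non-exempt inner face, allowed at its vertices, whose position is the payer;
- a credit for each inner vertex y, allowed in A(y), whose position is g(y).

The function c of a placement is exactly the cost defined above.

If distinct inner vertices y,y′ lie in each other's targets, then g(y)=y′ and g(y′)=y. Resetting g(y)=y and g(y′)=y′ removes this conflict, creates no other, and leaves c unchanged. So it suffices to prove F(X)≤κ(X) for all X.

Outer vertices have nonnegative cost in every placement, so adding one to X cannot decrease F(X). We may therefore assume that a,b∈X, and in setting (a) also that x′∈X. Let X contain n inner vertices, and use the notation of Lemma 5. Thus |X|=n+2+k.

For an inner vertex y, let β(y)∈{0,1,2} count how many of the conditions f(y)∈X and A(y)∩X≠∅ hold. Let e°=e−2k be the number of inner edges within X, and let t° be the number of non-exempt inner faces within X. Then

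F(X) = d°(X) + e° + t° − Σ_{y inner} β(y).  (2)

We have β(y)=2 for inner y∈X, and β(y)≥min(d(y),1) for inner y∉X. Each of the 2−k outer vertices outside X sends two outer edges to X, so

d°(X) = 2e° + Σ_{y∉X} d(y) − 2(2−k).

Let s be the number of exempt faces within X plus the number of inner y∉X with β(y)=2. Substituting into (2) gives

F(X) ≤ Φ(X) − 5k − 2 − 2n − s.  (3)

*Small sets.* If n=0, then e°=t°=0. Every inner edge from y to a vertex of X contributes to β(y), except that one y could be adjacent to both x and x′. This exception matters only when k=2. So F(X)=0 when n=0 and |X|≤3.

If X={a,b,v} with v inner, then e≤1 and t=0. The three pairs in X have at most 2, 3 and 3 common neighbors. Thus Φ(X)≤11, and (3) gives F(X)≤7<κ(X).

Now let |X|≥4. Lemma 5 and (3) give

F(X) ≤ 9n + 4k − 3 − s.  (4)

This settles k=0 in both settings, and k=1 in setting (b).

*The case k=2.* Consider an exempt corner with tip z. If z∈X, the corner lies within X. If z∉X, then f(z) is a pole and A(z) contains x or x′, so β(z)=2. Hence s is at least the number of distinct tips of exempt corners.

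A corner containing a and a corner containing b have different tips. So s≥2 in setting (a), and F(X)≤9n+3=κ(X).

In setting (b) there are at least three distinct tips. Otherwise there would be exactly two, and together with a and b they would be four common neighbors of x and x′. So s≥3, and F(X)≤9n+2=κ(X).

*The case k=1 in setting (a).* Here x′∈X, x∉X and κ(X)=9n. By (4), we may assume s=0.

The neighbors of a, in order, form a path x=v₀,v₁,…,v_m=x′. Let v_i be the first of them in X. If i≥2, then v_{i−1} is an inner vertex outside X with β(v_{i−1})=2, contrary to s=0. So the tip v₁ of the corner on xa lies in X. The same holds for the corner on xb. Thus x has j≥2 inner neighbors in X.

Add x to X in (2). The term d°(X) rises by d°(x), the term e° rises by j, and t° does not fall. The value β(y) can rise only when y is an inner neighbor of x outside X, so Σβ rises by at most d°(x)−j. Using the case k=2, we get

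F(X) ≤ F(X∪{x}) − 2j ≤ 9n+3−4 < κ(X).

Lemma 4 now gives the filling. ∎

## 5. Proof of Theorem 1

We identify a triangular face with its vertex set. A *good scheme* on a plane triangulation is a scheme together with a choice of payers for some inner faces, each payer being a vertex of its face, such that:

- **(G1)** the ends of every edge are joined by an arc;
- **(G2)** every inner face is covered or has a payer;
- **(G3)** no inner face is a target;
- **(G4)** no two distinct vertices lie in each other's targets;
- **(G5)** every vertex u has *total load* λ(u)+p(u)≤9, where p(u) is the number of faces for which u pays.

**Proposition 7.** Every plane triangulation G has a good scheme.

This implies Theorem 1. A planar graph on at least three vertices is a spanning subgraph of a triangulation. Deleting edges of the triangulation while keeping the scheme increases no load. Lemma 3 then gives col_g ≤ 13.

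*Proof.* We use induction on the number of vertices. For a triangle, take any light orientation, empty targets, and any payer.

Otherwise, choose a triangle T, possibly the outer one, that has vertices in its interior, and as few as possible. Let G_T be the subgraph in the closed disc bounded by T. It is an induced subgraph, and each of its triangles other than T bounds a face. In particular, adjacent vertices of G_T have at most two common neighbors in G_T.

In each case below we form a smaller triangulation G′ and extend a good scheme of G′. Vertices of G′ are *old*, and the others are *new*. We keep all old arcs and targets, so w and δ do not change at old vertices except for arcs supplied by fillings. We also keep the payers of all surviving faces.

We use two operations.

*Inheriting a face.* Let R be an inner face of G′ that is not an inner face of G, and let y be a new vertex adjacent to all of R. If R has a payer, let Q(y) be R without its payer. Otherwise R is covered, and we let Q(y)=R. We say that y *inherits* R. If the edges from y to R are directed out of y, this changes no total load on R: the payer, if any, trades one unit of p for one unit of r.

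*Filling a lens.* When we apply Lemma 6, the targets of the outer vertices of the lens will contain none of its inner vertices. The cost c(u) is then the contribution of the filling to the total load of u. For an inner vertex, it is the whole total load. Since the poles have cost zero, all inner edges at a pole are directed towards it. Consequently:

(∗) If v∈{x,x′} and v⇒a, then the corner on va is covered. The same holds for b.

### Case 1: T has exactly one vertex y in its interior

Let G′=G−y. Direct the three edges at y out of y as light arcs. Let y inherit T and pay for its three faces. Its total load is 3+3+3=9.

### Case 2: T has at least two interior vertices, and no two vertices have four common neighbors in G_T

Obtain G′ by deleting the interior of T. Label T={a,b,x′} so that b is its payer if it has one, and b⇒a otherwise. This is possible by (G2).

Let abx be the face on ab inside T. The vertex x is not adjacent to x′. Otherwise the three triangles formed by x with the edges of T would be faces, and x would be the only interior vertex. Therefore G_T−ab is a lens with outer cycle a x b x′. Fill it by Lemma 6(a).

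Add light arcs x→a and x→b, put Q(x)={a,b}, and let x pay for the two exempt corners. The total load of x is at most 9: two for the neighbors a and b, two for the arcs, two for the corners, and three from the filling.

If b paid for T, it now pays for abx instead. Otherwise abx is covered, since b⇒a and x→a. No old total load increases.

### Case 3: some two vertices have four common neighbors in G_T

Each copy of K_{2,4} in G_T occupies a closed disc bounded by its outer 4-cycle. Choose a copy whose disc contains the fewest faces of G. Label its parts {a,b} and {x₁,x₂,x₃,x₄} so that its outer cycle is a x₁ b x₄ and its inner faces are bounded by a x_i b x_{i+1} for i=1,2,3. The vertices a and b are not adjacent in G_T, and hence not in G.

Let L_i be the subgraph in the closed disc bounded by a x_i b x_{i+1}. Every triangle of L_i bounds a face. By minimality, a and b have no further common neighbor in L_i, and no two vertices have four common neighbors in L_i. So there are two possibilities:

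- L_i contains the edge x_i x_{i+1} and consists of two triangular faces, in which case we call it a *diamond*;
- L_i is a lens with poles a and b.

Obtain G′ by deleting everything strictly inside a x₁ b x₄ and drawing the edge ab there. This is a smaller triangulation, with inner faces abx₁ and abx₄. Take a good scheme on it. We keep the arc joining a and b, although ab is not an edge of G.

By (G4) and the symmetry between a and b, assume that a∉Q(b). Removing the edge ab then lowers r(a) by one, so **a can pay for one more face**.

**Treatment of x₂ and L₁.** Add the heavy arcs x₂⇒a and x₂⇒b.

- If L₁ is a diamond, add x₂⇒x₁ and let x₂ inherit abx₁. Both faces of L₁ are covered, whichever way the old arcs point, because x₂ has heavy arcs to their other two vertices. Also δ(x₂)=1. So far x₂ has total load 3+6−1=8.
- If L₁ is a lens, put Q(x₂)={a,b} and fill L₁ by Lemma 6(a) with x=x₂ and x′=x₁. The exempt corners are covered by (∗), and δ(x₂)=1. So far x₂ has total load at most 2+4−1+3=8.

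Neither option increases an old total load. It remains to handle x₃, L₂ and L₃ while adding at most one to the total load of x₂.

**Case 3.1: L₂ is a lens.** Treat x₃ and L₃ exactly as we treated x₂ and L₁, with x₄ in place of x₁. Fill L₂ by Lemma 6(b). Its four corners are covered by (∗). Each of x₂ and x₃ has total load at most 8+1=9.

In the remaining two cases L₂ is a diamond. We add a light arc x₃→a and an arc x₃→b whose weight is specified below. Both faces of L₂ are then covered, since x₂⇒a and x₂⇒b. We let a pay for the face of L₃ on the edge ax₃.

**Case 3.2: L₂ is a diamond and L₃ is a lens.** Make x₃→b heavy, and add a light arc x₂→x₃. Put Q(x₃)={a,b,x₂}. This triple is covered, because a and b are joined by an arc and x₂ has heavy arcs to both.

Fill L₃ by Lemma 6(a) with x=x₃ and x′=x₄. The exempt corner on x₃b is covered by (∗), and a pays for the other.

Since x₂∈Q(x₃), the total load of x₂ rises only by the one light arc. The total load of x₃ is at most 9: three for its neighbors a, b, x₂, three for its arcs to a and b, and three from the filling.

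**Case 3.3: L₂ and L₃ are both diamonds.** Add a light arc x₃→x₂ and an arc x₃→x₄, and let x₃ inherit abx₄. Let q be the head of the old arc joining b and x₄. Of the arcs x₃→b and x₃→x₄, make the one ending at q heavy and the other light. Then the face bx₃x₄ is covered, and a pays for ax₃x₄.

The total load of x₂ rises by one, for its neighbor x₃. The vertex x₃ has r=4, w=5 and p=0, so its total load is at most 9.

### The remaining conditions

In every case we have ensured (G1), (G2) and (G5). Every added arc lies on an edge with a new end, and each such edge is oriented once. So D is still an oriented graph.

The only possible new targets of size three are T in Case 1, and abx₁, abx₄ and abx₂ in Case 3. Each is used at most once. None was an old target, since each is an inner face of G′ or contains a new vertex. Thus we have a scheme.

None of these triples is an inner face of G. Every new inner face contains a new vertex, and so is not an old target. This gives (G3).

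Finally, list the old vertices first. Next list y in Case 1, x in Case 2, or x₂ and then x₃ in Case 3. Then list the inner vertices of the lenses. Regard the old vertices as one block, the inner vertices of each lens as one block, and each other vertex as a block of its own. No target contains a vertex from a later block than that of its owner. Within blocks, (G4) holds by induction and by the definition of a filling. Hence (G4) holds, and the scheme is good. ∎
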